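\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\begin{document}

\begin{center}
{\bf\large PROGRAM UNIVERSE and ITS EXACT STATISTICAL LAWS}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Noyes argued heuristically that the bit-string algorithm called program universe predicts a baryon to photon ratio of $1/256^4$ and a dark to baryonic matter ratio of 12.7. He asked for the actual distribution of its strings and for the law governing its ratio of matter to space. We solve both problems. With probability one, a universe of $P$ strings agrees with a table of fair coin tosses outside $O(P^{1/2+\epsilon})$ rows and finitely many columns, and its string length is asymptotic to $\log_2P$. The number of strings per available address, observed at successive TICKs, approaches a stationary Markov chain with mean $2(1-\ln2)$, all of whose moments we compute. It follows that neither cosmological number is a consequence of the algorithm. With probability above $0.99998$ the limiting ratio of baryon to photon labels lies between $1/5$ and $5$, and the level counting which was said to give $127/10$ gives $10/127$. A net baryon excess can survive only through linear relations frozen into the labels, and we give its exact value in terms of them.
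\end{abstract}

\section{Introduction}

Manthey and Noyes devised {\it program universe} in the 1980s as a source for the bit-strings from which the combinatorial hierarchy of Parker-Rhodes is assembled \cite{NM89,Noyes97}. In 1999 Noyes \cite{Noyes99} argued that it fixes two cosmological numbers, $N_B/N_\gamma=1/256^4$ and $M_{\rm Dark}/M_B=12.7$. From these he obtained $\Omega_Mh_0^2=0.117$ and a range for the cosmological constant.

He was open about the heuristic character of the arguments, and his closing section set two problems. One was to determine reliably how the labels and contents of the strings are distributed. The other was to find a statistical law for the ratio of matter to space. He said that unless the first returned a number near $1/256^4$, the algorithm would need changing or the cosmology would have to go.

This paper solves both problems. Let the universe contain $P$ strings of length $S$, spanning a vector space of $N$ strings. In Section 3 we prove that the following statements hold with probability one, for every $\epsilon>0$.

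\begin{itemize}
\item[(A)] Every parity check which does not vanish identically on the strings is balanced to within a fraction $O(\sqrt{\ln P/P})$, uniformly over all such checks.
\item[(B)] The probability that the next step lengthens the strings is
$$1/P+1/N+O(P^{-3/2+\epsilon}).$$
\item[(C)] The density $P/N$, taken at successive lengthenings, approaches a stationary Markov chain whose law is determined by the moments in Eq.~(\ref{mom}). In particular $S/\log_2P\to1$.
\item[(D)] The table of strings can be coupled to an array of independent fair bits so that they differ only in finitely many columns and in $O(P^{1/2+\epsilon})$ of the first $P$ rows.
\end{itemize}

In Section 4 we apply these laws to Noyes' identification of particles with labels. The outcome is negative for both of his numbers. What replaces them is a counting rule for the limiting abundance of any class of labels, and an exact formula for the net baryon excess.

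\section{A Brief Survey of Earlier Results}

The arguments of \cite{Noyes99} were restated in \cite{Noyes01}, which also specifies the starting table and the labels of baryons and photons that we use. Noyes, Kauffman, Lindesay and Lamb \cite{NKLL} later doubled the first prediction to $2/256^4$ by counting deviations from the photon label in both directions. Both papers rely on case counting. I know of no earlier derivation of the long-time statistics of the algorithm.

The closest mathematical work concerns an urn proposed by Diaconis. Two elements of a fixed finite group are drawn from the urn with replacement, and their product is added to it. Siegmund and Yakir \cite{SY} and Abrams {\it et al.} \cite{Abrams} proved that the contents tend to the uniform distribution. Yang, Hu and Bai \cite{YHB} proved a central limit theorem for abelian groups. Our statements about labels of fixed length are the counterparts of these theorems.

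The new difficulty is that in program universe the group grows. Its growth is triggered by coincidences in the urn, and its order stays comparable to the number of balls. Fixed-group theorems do not reach this regime, which is the one that (A)--(D) describe.

The limiting chain in (C) has the form introduced for cell division by Lasota and Mackey \cite{LM}; see also \cite{MT}. The criterion for a stationary density quoted in \cite{MT} assumes that the division hazard is integrable at zero. Ours is not, so we give a direct proof.

We use the Hoeffding--Azuma and bounded difference inequalities \cite{McD}, the martingale central limit theorem \cite{HH}, and two standard facts \cite{Williams}. A square integrable martingale converges wherever the sum of its conditional variances is finite. If adapted events have conditional probabilities with partial sums $\Gamma_n$, then the number that have occurred stays finite when $\Gamma_\infty<\infty$, and is asymptotic to $\Gamma_n$ otherwise (L\'evy's lemma).

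\section{Consequences of the Program Universe Algorithm}

\subsection{Program Universe}

The state is a table with rows $x_1,\dots,x_P\in\mathbb Z_2^S$. It starts with the three rows $1,1,0$ of length one. At each step we PICK two indices $i,j$, independently and uniformly.

\begin{quotation}
\noindent If $x_i\ne x_j$, the sum $x_i\oplus x_j$ modulo two becomes a new row (ADJOIN).

\noindent If $x_i=x_j$, every row receives one more bit, these bits being independent and fair (TICK).
\end{quotation}

As in \cite{Noyes99}, the case $i=j$ is allowed and repeated rows are kept. We use $n=P+S$ as the time, so that $n$ starts at 4 and increases by one at each step. Asymptotic statements hold with probability one unless they concern distributions. The constants in $O(\cdot)$ may depend on the run.

Let $\nu(x)$ be the number of rows equal to $x$, and put
$$r(x)=\sum_y\nu(y)\nu(x\oplus y),\qquad Q=r(0)=\sum_x\nu(x)^2,\qquad c=Q/P^2 .$$
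The next step is a TICK with probability $c$, and it adjoins a given $x\ne0$ with probability $r(x)/P^2$. Let $W$ be the span of the rows, $R$ its dimension, and $N=2^R$. The Cauchy--Schwarz inequality and $\nu^2\ge\nu$ give
\begin{equation}\label{basic}
r(x)\le Q,\qquad c\ge1/N,\qquad c\ge1/P .
\end{equation}
No step creates a null row, so $\nu(0)\le1$. The first column contains both symbols, so $c<1$.

A {\it relation} is a nonempty set of columns whose sum is zero. A set of existing columns never gains or loses this property, since old rows remain and new rows are sums of old ones. Call a column {\it dependent} if it lies in the span of the earlier columns. There are $D=S-R$ dependent columns, and a TICK creates one with probability $2^{R-P}$.

\subsection{A Bound on the String Length}

We first show that
\begin{equation}
G=(4/3)^S\,c\Big/\binom P3
\end{equation}
is a supermartingale. Primes denote values after one step.

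There are $Q-P$ ordered pairs of equal rows with different indices, and each survives a TICK with probability $1/2$. So the mean of $c'$ given a TICK is $(c+1/P)/2$. Adjoining $x$ raises $Q$ by $2\nu(x)+1$, and $\sum_x\nu(x)r(x)/P^2\le cP$ by Eq.~(\ref{basic}). Therefore $\E G'/G\le\phi(c)$, where
$$\phi(c)=\frac23\Big(c+\frac1P\Big)+\frac{P-2}{(P+1)^3}\Big[(1-c)\Big(P^2+\frac1c\Big)+2P\Big].$$
This function is convex, so it suffices to check the ends of the interval $1/P\le c\le1$. For $P\ge3$,
$$\phi(1/P)\le\frac4{3P}+\frac{P-2}{P+1}\le1,\qquad
\phi(1)=1-\frac{P-2}{3P}+\frac{2P(P-2)}{(P+1)^3}\le1,$$
the last step because $(P+1)^3\ge6P^2$.

Initially $G=20/27$. The maximal inequality for $G^*=\sup_nG_n$, together with $c\ge1/P$, gives
\begin{equation}\label{max}
\Pr(G^*\ge a)\le\frac{20}{27a},\qquad (4/3)^S\le G^*P^4/6\quad\hbox{at all times}.
\end{equation}
Hence $S_n\le15\ln n$ for large $n$, and $P_n=n-O(\ln n)$. Since $\sum_n2^{S_n-P_n}<\infty$, L\'evy's lemma shows that {\it only finitely many columns are ever dependent}.

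The same lemma shows that $\Gamma_n=\sum_{t<n}c_t$, which diverges, is asymptotic to $S_n$. Also $\Gamma_n\ge(n-4)/N_n$ by Eq.~(\ref{basic}). We conclude that
\begin{equation}\label{gam}
\Gamma_n=O(\ln n),\qquad 1/N_n=O(\ln n/n).
\end{equation}

\subsection{Labels and Contents}

For a nonempty set $u$ of columns put
$$\chi_u(x)=(-1)^{\sum_{k\in u}x(k)},\qquad M_u=\sum_{i\le P}\chi_u(x_i),\qquad m_u=M_u/P,$$
where $x(k)$ is the $k$th bit of $x$. The sets which are not relations give the $N-1$ nontrivial characters of $W$, possibly with repetitions.

The mean of $\chi_u(x_i\oplus x_j)$ over a PICK is $m_u^2$. A TICK contributes $c$ to this mean but leaves $M_u$ unchanged. So $M_u$ has conditional drift $m_u^2-c$.

Let $\tau_u$ be the time at which the last column of $u$ appears. Unless $u=\{1\}$, the signs $\chi_u(x_i)$ at that time are fresh fair coin tosses. Thus, on $\tau_u\le n$,
$$Z_u(n)=M_u(n)-\sum_{t=\tau_u}^{n-1}\big(m_u(t)^2-c_t\big)$$
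is a sum of at most $n$ martingale differences, each confined to an interval of length two. For $u=\{1\}$ there is also the initial value $-1$. By Hoeffding--Azuma,
$$\Pr\big(\tau_u\le n,\ |Z_u(n)|>7\sqrt{n\ln n}\,\big)\le2n^{-18}.$$
There are at most $n^{11}$ subsets of the first $15\ln n$ columns. The Borel--Cantelli lemma therefore gives a time $n_1$ after which, for all $u$ present,
\begin{equation}\label{boot}
|M_u(n)|\le7\sqrt{n\ln n}+\Gamma_n+\sum_{t=\tau_u}^{n-1}m_u(t)^2 .
\end{equation}

Enlarge $n_1$ so that for $n\ge n_1$ we also have $P_n\ge n/2$ and
$$\Gamma_n+256\sum_{t\le n}\frac{\ln t}{t}\le\sqrt{n\ln n}.$$
If $\tau_u\ge n_1$, induction in Eq.~(\ref{boot}) gives $|M_u(n)|\le8\sqrt{n\ln n}$, because this bound at time $t$ implies $m_u(t)^2\le256\ln t/t$.

Finitely many sets with $\tau_u<n_1$ remain, and these may start with a large bias. Fix a set $u$ which is not a relation. We show first that $m_u\to0$.

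Let $K\ge1$ be the number of rows with $\chi_u=-1$, and let $y=K/P$. At each step $K$ rises by one with probability $2y(1-y)$. So $H(K)=\sum_{i<K}1/i$ has drift $2(1-y)/P$. Its squared increments add up to at most $\pi^2/6$, and therefore
$$H(K_n)-\sum_{t<n}2(1-y_t)/P_t$$
converges. The difference $H(K_n)-\ln K_n$ converges because $K_n$ is monotone. The difference $\ln P_n-\sum_{t<n}1/P_t$ converges because $P_t=t-O(\ln t)$. Together these give
$$\ln y_n=\sum_{\tau_u\le t<n}\frac{1-2y_t}{P_t}+\xi_n,\qquad \xi_n\ \hbox{convergent}.$$

Fix $0<\delta<1/2$. While $y\ge1/2+\delta$ the sum decreases by at least $2\delta/P_t$ per step, so every such stretch of time ends. The steps of $\ln y$ tend to zero, so a late stretch begins within $o(1)$ of $\ln(1/2+\delta)$. During it $\ln y$ can rise only by the oscillation of $\xi$, which is also $o(1)$. Hence $\limsup y\le1/2+\delta$. Reversing the signs, and using $\ln y\le0$, gives $\liminf y\ge1/2-\delta$. Thus $m_u=1-2y\to0$.

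Eventually, then, $m_u(t)^2\le|M_u(t)|/4t$. By Eq.~(\ref{boot}) there is a finite $A$ such that, for all $n\ge\tau_u$,
$$|M_u(n)|\le A\sqrt{n\ln n}+\sum_{\tau_u\le t<n}|M_u(t)|/4t .$$
Since $\sum_{t<n}t^{-1/2}\le2\sqrt n$, induction gives $|M_u(n)|\le2A\sqrt{n\ln n}$. We have proved (A):
\begin{equation}\label{bias}
\max_{u\ {\rm not\ a\ relation}}|m_u|=O\big(\sqrt{\ln P/P}\,\big).
\end{equation}

Now let $J$ be any set of positions, in the label, the content or both, and let $W_J$ be the restriction of $W$ to $J$. By Fourier inversion, each pattern in $W_J$ has frequency
\begin{equation}\label{freq}
1/|W_J|+O\big(\sqrt{\ln P/P}\,\big),
\end{equation}
uniformly in $J$ and in the pattern. Other patterns never occur. The {\it labels} of length $L$ are the first $L$ bits of the rows. Their span $W_L$ is fixed as soon as $S=L$, and they become equidistributed on it.

Their fluctuations are also determined. For two nontrivial characters $\chi,\chi'$ of $W_L$, the product of the increments of $M_\chi$ and $M_{\chi'}$ has conditional mean $m_{\chi\chi'}^2-c$. Parseval's identity and Eqs.~(\ref{gam}) and (\ref{bias}) give
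\begin{equation}\label{crude}
c=\frac1N\sum_\chi m_\chi^2=O(\ln n/n),
\end{equation}
where the sum is over all characters of $W$. So that conditional mean tends to 1 if $\chi=\chi'$ and to 0 otherwise, while the accumulated drift is $O(\ln^2n)$. By the martingale central limit theorem, given $W_L$, the variables $\sqrt P\,m_\chi$ tend in distribution to independent standard Gaussians. These are the fluctuations of $P$ independent uniform draws from $W_L$.

\subsection{The Probability of a TICK}

The growth law needs $c$ to much better accuracy than Eq.~(\ref{crude}). Put $C=Q-P$ and $X=C-P^2/N$. Define
$$\delta=\begin{cases}2\nu(x)-(2P+1)/N&\hbox{if the step adjoins }x,\\ 2C'-C&\hbox{if the step is a TICK.}\end{cases}$$
Then $NX=NC-P^2$ changes by exactly $N\delta$ at every step, except at the finitely many TICKs which create a dependent column.

Given a TICK, the survival indicators of the $C/2$ unordered equal pairs are pairwise independent. So $\delta$ then has mean zero and variance $2C$. For an ADJOIN we use the identity $\sum_x\nu(x)r(x)=N^{-1}\sum_\chi M_\chi^3$ and separate the trivial character. Conditionally on the table,
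$$\E\delta=\frac2{NP^2}\sum_{\chi\ne1}M_\chi^3-2\nu(0)c+\frac{c(2P+1)-1}N=O(n^{-1/2}\ln^{3/2}n),$$
by Eqs.~(\ref{gam}), (\ref{bias}) and (\ref{crude}). Using $r(x)\le Q$, we also have
$$\E\delta^2\le2cQ+\frac{8Q^2}{P^2}+\frac{2(2P+1)^2}{N^2}=O(\ln^2n).$$

It follows that the martingale $\sum_tt^{-1/2-\epsilon}(\delta_t-\E\delta_t)$ converges. Kronecker's lemma then gives $\sum_{t<n}\delta_t=O(n^{1/2+\epsilon})$. Since $N_t$ is nondecreasing, summation by parts gives
$$\sum_{t<n}N_t\delta_t=O(N_nn^{1/2+\epsilon}),$$
and so $X_n=O(n^{1/2+\epsilon})$. Dividing by $P^2$ proves (B):
\begin{equation}\label{tick}
c=\frac1P+\frac1N+O(P^{-3/2+\epsilon}).
\end{equation}

\subsection{The Ratio of Matter to Space}

Let $p_j$ be the number of rows at the TICK which takes the length from $j$ to $j+1$. Let $V_j$ be the density $P/N$ just before that TICK.

The timing of the TICKs can be generated from independent exponential variables $T_j$ of mean one. While the length is $j$, add up $-\ln(1-c)$ over the steps, and TICK at the first step at which the total reaches $T_j$. At the other steps draw the new row from its conditional law. Because the exponential law has no memory, this reproduces the algorithm.

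At length $j$ the row count takes each value from $p_{j-1}$ to $p_j$ once. By Eqs.~(\ref{crude}) and (\ref{tick}),
$$T_j=\ln\frac{p_j}{p_{j-1}}+\frac{p_j-p_{j-1}}N+O(p_{j-1}^{-1/4}).$$
The errors are summable, since $p_j$ grows at least geometrically by Eq.~(\ref{max}). For large $j$ each TICK doubles $N$. With $\Phi(v)=v+\ln v$ we obtain
\begin{equation}\label{pert}
\Phi(V_j)=\Phi(V_{j-1}/2)+T_j+e_j,\qquad\sum_j|e_j|<\infty .
\end{equation}

We compare this with the exact recursion
\begin{equation}\label{chain}
\Phi(v_j)=\Phi(v_{j-1}/2)+T_j .
\end{equation}
In terms of $z_j=\Phi(v_j)$ it reads $z_j=z_{j-1}-\ln2-v_{j-1}/2+T_j$. The map from $z_{j-1}$ to $z_j$ has derivative between $1/2$ and $1$, so it preserves order and does not increase distances.

{\it Any two solutions merge.} Let $v_j<\tilde v_j$ be two solutions. Their gap $\tilde z_j-z_j$ is positive and decreases by $(\tilde v_j-v_j)/2$ at the next step, so $\tilde v_j-v_j\to0$. We cannot have $v_j\to0$, because the law of large numbers for the $T_j$ would then give $z_j/j\to1-\ln2>0$. So $v_j\ge a>0$ along a subsequence. There the gap is at most $(1+1/a)(\tilde v_j-v_j)$. Being monotone, the gap tends to zero.

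{\it A stationary law exists.} Since $v_j\ge v_{j-1}/2$, Eq.~(\ref{chain}) gives
\begin{equation}\label{dom}
v_j\le v_{j-1}/2+T_j,\qquad 0\le\ln(2v_j/v_{j-1})\le T_j .
\end{equation}
The first inequality prevents escape to infinity. To prevent escape to zero, put $b_j=(\Phi(1/2)-z_j)^+$. Monotonicity gives
$$b_j\le(b_{j-1}+\ln2+1/4-T_j)^+ .$$
Thus $b_j$ is dominated by a reflected random walk, whose drift is negative because $\ln2+1/4<1$. The laws of $z_j$ are therefore tight. The transition is continuous, so any limit point of their Ces\`aro averages is stationary. Merging shows that the stationary law is unique.

Now let $v_j$ be the stationary solution. The exact solution started from $V_{j_0}$ stays within $\sum_{j>j_0}|e_j|$ of $\Phi(V_j)$ in the variable $z$, and it merges with $v_j$. Letting $j_0\to\infty$ gives $\Phi(V_j)-\Phi(v_j)\to0$. Hence
\begin{equation}\label{merge}
V_j-v_j\to0,\qquad V_j/v_j\to1 .
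\end{equation}

It remains to identify the law. By Eq.~(\ref{dom}) it is dominated by that of $\sum_{i\ge0}2^{-i}T_{i+1}$. It therefore has an exponential moment, and is determined by the numbers $a_s=\E v^s$. Given $v_0$, the variable $v_1$ has hazard rate $1+1/v$ above $v_0/2$, so
$$a_s=\E\int_{v_0/2}^{v_1}(v^s+v^{s-1})\,dv .$$
Put $\psi_0=\ln2$ and $\psi_s=(1-2^{-s})/s$ for $s\ge1$. By stationarity the last equation says
$$a_s=\psi_{s+1}a_{s+1}+\psi_sa_s .$$
For $s=0$ this uses $\E\ln(v_1/v_0)=0$. That variable is integrable by Eq.~(\ref{dom}), and its mean is seen to vanish by truncating $\ln v$ and applying dominated convergence. We conclude that
\begin{equation}\label{mom}
\E v^s=\prod_{i=0}^{s-1}\frac{1-\psi_i}{\psi_{i+1}},\qquad s=1,2,\dots
\end{equation}
In particular $\E v=2(1-\ln2)\approx0.6137$ and $\E v^2=\frac83(1-\ln2)\approx0.8183$.

Finally, $j^{-1}\ln v_j$ converges by the ergodic theorem applied to its increments. The limit is zero, because $v_j$ is stationary. So $\ln p_j=j\ln2+o(j)$, and
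\begin{equation}\label{growth}
S/\log_2P\to1,\qquad N=P^{1+o(1)} .
\end{equation}
This completes the proof of (C).

\subsection{Comparison with Coin Tossing}

The distribution $r/P^2$ on $W$ has Fourier coefficients $m_\chi^2$. Conditioning on an ADJOIN changes it by $c$ in total variation. By Cauchy--Schwarz and Parseval, the law of a new row is therefore within
\begin{equation}\label{tv}
c+\frac12\Big(\sum_{\chi\ne1}m_\chi^4\Big)^{1/2}=O(P^{-1/2+\epsilon})
\end{equation}
of the uniform law on $W$. Here we used Eqs.~(\ref{bias}), (\ref{crude}) and (\ref{growth}).

We build a second table $\beta$ alongside the universe, starting with three fair bits. At a TICK it receives the same new column. At an ADJOIN it receives a uniformly random row. The non-dependent columns are coordinates on $W$, so we can couple this row to the new row of the universe in such a way that they disagree on those columns with at most the probability in Eq.~(\ref{tv}).

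Each block of entries of $\beta$ is uniform given the past when it is revealed. For any finite set of entries with prescribed values, the product of $2\cdot{\bf 1}\{\hbox{entry has its prescribed value}\}$ over those revealed so far is thus a bounded martingale. Every entry is eventually revealed, so $\beta$ is an array of independent fair bits.

Two rows which agree when created continue to agree. Summing Eq.~(\ref{tv}) and applying L\'evy's lemma, we find that only $O(P^{1/2+\epsilon})$ rows disagree outside the finitely many dependent columns. This proves (D).

\section{Cosmological Interpretation of Program Universe}

\subsection{Baryons and Photons}

Following \cite{Noyes99,Noyes01}, take labels of length 256. A photon label has 128 ones, a baryon label 129, and an antibaryon label 127. The predictions refer to the equilibrium reached after the labels are complete, which we take to mean $P\to\infty$.

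The argument for $1/256^4$ begins with the claim that the extra ``1'' of the starting table persists as a bias in the labels. By Eq.~(\ref{bias}), each column is either identically zero or has a fraction of ones tending to $1/2$. So the average number of ones minus zeros in a label tends to minus the number of null columns among the first 256. With probability one this limit is not positive.

We can also compute the abundance itself. Let $A_k$ be the number of words with $k$ ones in $W_{256}$. By Eq.~(\ref{freq}),
\begin{equation}\label{gross}
N_B/N_\gamma\to A_{129}/A_{128},\qquad N_{\bar B}/N_\gamma\to A_{127}/A_{128},
\end{equation}
provided $A_{128}>0$. If no label column is dependent, both limits equal $128/129$.

To allow for dependent columns, take $a=10^5$ in Eq.~(\ref{max}). Outside an event of probability $7.5\times10^{-6}$ we have $p_j^4>6\times10^{-5}(4/3)^j$ for all $j$. Since $6\times10^{-5}(4/3)^{100}>116^4$ and $(4/3)^{1/4}>1.07$, this gives
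$$p_j\ge117+8(j-100)\qquad(j\ge100).$$
When this inequality holds, column $j+1$ is dependent with conditional probability at most $2^{j-p_j}\le2^{-17-7(j-100)}$. These numbers add up to less than $7.7\times10^{-6}$.

So, with probability above $1-2\times10^{-5}$, no column after the hundredth is dependent. In that case $W_{256}=W_{100}\times\mathbb Z_2^{156}$ and
$$A_k=\sum_{x\in W_{100}}\binom{156}{k-|x|},$$
where $|x|$ is the number of ones in $x$. For $28\le i\le128$ the ratios $\binom{156}{i\pm1}\big/\binom{156}i$ lie between $28/129$ and $128/29$. Comparing the sums term by term, we conclude that
\begin{equation}\label{five}
\Pr\Big(\frac15<\frac{A_{129}}{A_{128}}<5\ \hbox{ and }\ \frac15<\frac{A_{127}}{A_{128}}<5\Big)>0.99998 .
\end{equation}

Noyes and his collaborators compare four labels containing one baryon with four photon labels \cite{Noyes99,NKLL}. For four picks from the table, the ratio of these frequencies tends to $4A_{129}/A_{128}$. On the event in Eq.~(\ref{five}) it exceeds $4/5$, which is more than nine orders of magnitude above both $1/256^4$ and $2/256^4$.

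\subsection{Dark Matter}

The argument for 12.7 is that the $3+7=10$ labels of the first two levels are completed earlier than the 127 labels of the third, and so will occur $127/10$ times as often. Eq.~(\ref{freq}) shows that an early start leaves no trace in the limiting frequencies. For any classes $\cal D$ and $\cal B$ of labels of length $L$, with $\cal B$ meeting $W_L$,
\begin{equation}\label{dark}
N_{\cal D}/N_{\cal B}\to|{\cal D}\cap W_L|\,\big/\,|{\cal B}\cap W_L| .
\end{equation}

For 10 dark labels and 127 electromagnetic labels in $W_L$, the ratio is $10/127$. If we count complete sets of 10 and of 127 instead, the ratio is 1. If the levels are written on separate groups of positions, each pattern has limiting frequency $1/|W_J|$, so the ratio for two patterns, or for complete sets, is a power of two. Label counting gives 12.7 only when the dark class is chosen to be 12.7 times as large as the other.

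\subsection{The Net Baryon Number}

One might try to rescue the first prediction by using $(N_B-N_{\bar B})/N_\gamma$. Its limit is $\eta=(A_{129}-A_{127})/A_{128}$, and this can be evaluated exactly.

Let $B_w$ be the number of relations consisting of $w$ label columns, with $B_0=1$. The MacWilliams identity, combined with the reciprocity of Krawtchouk polynomials \cite[Ch.~5]{MS}, states that
$$A_k=\frac{\binom{256}k}{\sum_wB_w}\ \sum_w\frac{B_w}{\binom{256}w}\,[z^w]\,(1-z)^k(1+z)^{256-k},$$
where $[z^w]$ extracts a coefficient. For $k=128$ the polynomial is $(1-z^2)^{128}$. The polynomials for $k=129$ and $k=127$ differ by $-4z(1-z^2)^{127}$. Therefore, whenever $A_{128}>0$,
\begin{equation}\label{net}
\eta=-\frac{512}{129}\;
\frac{\sum_s(-1)^sB_{2s+1}\binom{127}s\big/\binom{256}{2s+1}}
{\sum_s(-1)^sB_{2s}\binom{128}s\big/\binom{256}{2s}} .
\end{equation}

If no relation has odd size, then $\eta=0$. By Section 3.3 the remaining excess is then a centered Gaussian fluctuation of order $P^{-1/2}$. If there is exactly one relation, and its size is $w=2s+1$, then
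$$\eta=(-1)^{s+1}\,\frac2{129}\prod_{i=1}^s\frac{2i+1}{257-2i} .$$
The first few values are as follows.
\begin{center}
\begin{tabular}{c|c||c|c}
$w$&$\eta$&$w$&$\eta$\\ \hline
1&$-1.6\times10^{-2}$&7&$+1.0\times10^{-7}$\\
3&$+1.8\times10^{-4}$&9&$-3.6\times10^{-9}$\\
5&$-3.6\times10^{-6}$&11&$+1.6\times10^{-10}$
\end{tabular}
\end{center}

Each of these values occurs with positive probability, as does $\eta=0$. To see this, note that a run may begin with 300 ADJOINs followed by 255 TICKs whose columns we prescribe. Thus the algorithm does not single out a value, or even a sign, for the net baryon number. A lasting excess requires an accidental relation of odd size among the label columns.

\subsection{Comparison with Observation}

The Planck analysis \cite{Planck} gives $\Omega_Bh_0^2=0.02237\pm0.00015$, and $0.1200\pm0.0012$ for cold dark matter. These correspond to a baryon to photon ratio near $6.1\times10^{-10}$ and a dark to baryonic ratio near 5.4. The numbers of \cite{Noyes99} were therefore already excluded by observation.

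It remained possible that they were first approximations which a proper treatment of the algorithm would correct. Eqs.~(\ref{five}) and (\ref{dark}) rule this out for the label counting on which they were based. The relation $\Omega_Mh_0^2=0.117$, and the range for $\Omega_\Lambda$ drawn from it, do not follow from program universe.

The algorithm does give a law for matter and space. If the rows are matter and the elements of $W$ are the available addresses, then Eq.~(\ref{merge}) says that the density at successive TICKs is asymptotically stationary. Each TICK halves it, and the ADJOINs build it up again. In these variables program universe is a steady state model.

\section{A Research Proposal}

Two quantitative questions are left open. First, I have not computed the probabilities of the different values in Eq.~(\ref{net}). I therefore do not claim that a net excess of the observed size is impossible, or say how rare it is. Those probabilities depend only on the first 255 TICKs. Second, apart from Eqs.~(\ref{max}) and (\ref{five}), our estimates contain constants which are finite in almost every run but are not explicit. Tail bounds for them would show how soon after the completion of the labels the limits become accurate.

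The results concern the algorithm as stated in \cite{Noyes99}, and they show what a modification must achieve. As long as two rows are picked uniformly and their sum is adjoined, the squaring $m\mapsto m^2$ of the parity averages works to erase any inherited bias. A bit-string cosmology which is to predict a small abundance needs a rule that counteracts this, or an independent reason why one class of labels should be very much smaller than another.

\end{document}
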